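# A sharp criterion for the stabilization of the KdV equation posed on the half-line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Korteweg–de Vries equation on the right half-line with a damping term $a(x)u$, where $a$ is bounded, measurable and nonnegative. We prove that all finite-energy solutions tend to zero in $L^2$ if and only if $\int_0^\infty a\,dx=\infty$. No smallness of the data and no regularity or geometric condition on $a$ is needed. When $a$ is integrable, some solutions keep almost all of their energy forever. This proves the negative result expected by Pazoto and Rosier for a damping with bounded support. The main tool is an estimate in the space variable, uniform in time, which comes from the Weyl functions of the associated Schrödinger operator.

## 1. Introduction

The Korteweg–de Vries (KdV) equation on a half-line describes long waves in a channel closed at one end [1]. We consider it with a damping term:
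$$
\begin{cases}
u_t+u_x+u_{xxx}+uu_x+a(x)u=0,& x,t>0,\\
u(0,t)=0,\qquad u(x,0)=u_0(x).
\end{cases}\tag{1.1}
$$
Throughout, $a\in L^\infty(\mathbb R^+)$, $a\ge0$, all solutions are real, and $\|\cdot\|$ is the $L^2$ norm in $x$. The energy identity reads
$$
\|u(T)\|^2+\int_0^Tu_x(0,t)^2dt+2\int_0^T\!\!\int_0^\infty au^2\,dx\,dt=\|u_0\|^2.\tag{1.2}
$$
The basic question is to determine the dampings for which every solution tends to zero.

On a bounded interval, a damping acting on any open subset is enough, by the work of Perla Menzala, Vasconcellos and Zuazua [14] and Pazoto [12]. For measurable damping sets on the torus, see Niu, Wang and Xiang [11].

On an unbounded domain the energy may escape to infinity. Linares and Pazoto [9] and Pazoto and Rosier [13] proved exponential decay for (1.1) when $a\ge a_0>0$ on a whole half-line $(x_0,\infty)$; see also [3]. On the real line, Wang and Zhou [18] showed that the linear equation is exponentially stable exactly when the averages of $a$ over intervals of some fixed length are bounded below. They extended the decay to small solutions of the nonlinear equation, and to large ones under a stronger assumption on $a$. The authors of [13] asked how small the support of $a$ may be, and suggested that a bounded support cannot suffice.

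We give the exact condition for convergence to zero. Solutions with $L^2$ data are understood as in Definition 2.1 below.

**Theorem 1.1.** *All solutions of (1.1) with data in $L^2(\mathbb R^+)$ tend to zero in $L^2(\mathbb R^+)$ as $t\to\infty$ if and only if $\int_0^\infty a\,dx=\infty$. More precisely:*

*(i) Assume $\int_0^\infty a\,dx=\infty$. For all $R,X_0,\varepsilon>0$ there is a time $t_*$ such that every solution with $\|u_0\|\le R$ satisfies*
$$
\|u(t)\|^2\le\int_{X_0}^\infty u_0^2\,dx+\varepsilon\qquad\text{for all }t\ge t_*.
$$

*(ii) Assume $\int_0^\infty a\,dx<\infty$. For every $\varepsilon>0$ there is $u_0\in C_c^\infty(\mathbb R^+)$ with $0<\|u_0\|\le\varepsilon$ whose solution satisfies $\|u(t)\|^2\ge(1-\varepsilon)\|u_0\|^2$ for all $t\ge0$.*

Thus $a=\mathbf 1_\omega$ stabilizes (1.1) if and only if $\omega$ has infinite measure, however sparse or irregular it is. The damping $a=(1+x)^{-\alpha}$ stabilizes if and only if $\alpha\le1$. By (i), the convergence is uniform on compact subsets of $L^2$ and on bounded subsets of the weighted spaces of [13].

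The difficulty in (i) is that a wave can carry energy past a point while almost vanishing there, so it might avoid a thin damping set. Put
$$
\Gamma(x)=1+\int_0^xa(y)\,dy .
$$
We show that if an amount $m$ of energy crosses a neighborhood of a point $x$, then $\int u(x,t)^2dt\ge cm^2/\Gamma(x)$. Since $\int_0^\infty a/\Gamma\,dx=\infty$, escaping to infinity would dissipate an infinite amount of energy.

The lower bound rests on Theorem 2.6, which controls a solution near a point by three time traces at that point, with a constant independent of the length of the time interval. Its proof combines several known ideas:

- Kato's local smoothing [6].
- The Gardner transform [10] and its local conservation law, used for KdV at low regularity in [2, 8].
- The time evolution of Weyl functions (see e.g. [16]). Their analyticity in the spectral parameter plays the role of the global relation in Fokas' method [5].
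- Simon's Laplace representation of the Weyl function and his local Borg–Marchenko theorem [17], of which we prove a quantitative version.

Theorem 1.1 gives no rate of decay, and we do not study rates here. It would also be interesting to find the criterion on the whole line, where energy may escape to the left.

Section 2 contains the estimates that are uniform in time. In Section 3 we prove the confinement of the energy and the two parts of Theorem 1.1.

## 2. Global estimates

### 2.1. Solutions and local smoothing

Suppose $e^{bx}u_0\in L^2(\mathbb R^+)$ for some $b>0$. By [13, Theorem 2.3], whose proof uses only that $a$ is bounded and nonnegative, (1.1) has a unique solution with $e^{bx}u\in C([0,T];L^2)\cap L^2(0,T;H^1_0)$ for all $T$. It satisfies (1.2). We call such solutions *regular*.

**Definition 2.1.** A *solution* with datum $u_0\in L^2(\mathbb R^+)$ is a function $u$ for which there are regular solutions $u_n$ with $u_n(0)\to u_0$ in $L^2$ and $u_n(t)\rightharpoonup u(t)$ weakly in $L^2$ for every $t\ge0$.

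By (1.2), the local smoothing estimate (2.4) below and Aubin's lemma, such a solution exists for every $u_0$ and satisfies (1.1) in the sense of distributions. The definition covers any extension of the regular flow that is continuous in $L^2$; see [4] for the $L^2$ theory on the half-line. By weak lower semicontinuity, it suffices to prove Theorem 1.1 for regular solutions.

From now on $u$ is regular and $q=-u/6$, so that
$$
q_t+q_x+q_{xxx}-6qq_x=-aq.\tag{2.1}
$$
We assume $\|q(0)\|\le R$, with $R\ge1$. **The constants $C,c>0$ depend only on $R$ and $a$, and never on $T$ or on the solution.** Fix $T>0$, write $|\cdot|_T$ for the norm of $L^2(0,T)$, and set
$$
G(x)=|q(x,\cdot)|_T^2,\qquad H(x)=|q_x(x,\cdot)|_T^2,\qquad K(x)=\int_0^Tq(x,t)^3dt,
$$
$$
F(x)=\int_x^\infty\big(q(y,T)^2-q(y,0)^2+2a(y)G(y)\big)\,dy .
$$
The function $F$ is the total flux of energy through $x$. By (1.2),
$$
\|q(t)\|\le R,\qquad\int_0^\infty aG\,dx\le R^2/2,\qquad|F|\le2R^2.\tag{2.2}
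$$

**Lemma 2.2.** *We have $G\in W^{2,1}_{\rm loc}([0,\infty))$ and*
$$
G''+G-3H-4K=F.\tag{2.3}
$$
*If $h\ge0$ is Lipschitz with compact support in $[0,\infty)$ and $h''$ is a measure, then*
$$
2\int hH\le\int G\,h''+\int\big(|h'|+(2+4R^2)h\big)G+2R^2\int h.\tag{2.4}
$$

**Proof.** Multiplication of (2.1) by $2q$, justified by mollifying in $x$, gives
$$
\partial_t(q^2)+\partial_x\big((q^2)_{xx}+q^2-3q_x^2-4q^3\big)=-2aq^2 .
$$
Hence the two sides of (2.3) differ by a constant. This constant is zero because $G,H,K\in L^1$ and $F\to0$ at infinity. Also $G(0)=G'(0)=0$, since $G(x)\le x\int_0^xH$. At each time,
$$
4\int h|q|^3\le4R\|hq^2\|\le\|hq^2\|_{L^\infty}+4R^2\int hq^2\le\int hq_x^2+\int\big(|h'|+(1+4R^2)h\big)q^2 .
$$
Multiplying (2.3) by $h$ and integrating gives (2.4). ∎

Until the end of Section 3.2 we assume $a\not\equiv0$.

**Lemma 2.3.** *There is an interval $I=[x_0,x_*]$ with $0<x_0<x_*$, depending only on $R$ and $a$, such that $\int_I(G+H)\,dx\le C$.*

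**Proof.** Choose $d>0$ with $d+(2+4R^2)d^2/4\le1$. Take an interval of length $d$ in $(0,\infty)$ on which $a$ has positive integral. Divide it into three consecutive intervals on which $a$ has equal integrals, and let $I$ be a closed interval in the interior of the middle one.

By (2.2), there are points $y_-$ and $y_+$ in the two outer intervals with $G(y_\pm)\le C$. Apply (2.4) with $h=\big((x-y_-)(y_+-x)\big)_+$. Since $h''=-2$ on $(y_-,y_+)$, with masses $y_+-y_-$ at the endpoints, we obtain
$$
2\int hH+\int_{y_-}^{y_+}G\le d\big(G(y_-)+G(y_+)\big)+C\le C .
$$
Finally, $h\ge c$ on $I$. ∎

This lemma lets us pass to the whole line. Let $x_1$ be the midpoint of $I$. Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=0$ for $x\le x_0$ and $\chi=1$ for $x\ge x_1$. The function $p=\chi q$, extended by zero, satisfies $\|p(t)\|\le R$ and
$$
p_t+p_x+p_{xxx}-6pp_x=f:=-ap+f_0+\partial_xf_1\qquad\text{on }\mathbb R\times(0,T),\tag{2.5}
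$$
where
$$
f_0=(\chi'+\chi''')q-3\chi'q^2,\qquad f_1=3\chi'q_x+3(\chi-\chi^2)q^2
$$
are supported in $[x_0,x_1]$. Put $\phi=a|p|+|f_0|+|f_1|$. By (2.2), Lemma 2.3 and the bound $\|q^2\|_{L^2(I)}\le C\|q\|_{H^1(I)}$,
$$
\int_{\mathbb R}|\phi(x)|_T^2\,dx\le C,\qquad|\phi(x)|_T=a(x)\sqrt{G(x)}\quad\text{for }x>x_1.\tag{2.6}
$$

Let $Q(x)=|p(x)|_T^2+|p_x(x)|_T^2$, so that $Q=G+H$ for $x>x_1$. Use Lemma 2.3 on $I$, and (2.4) with a cut-off function supported in $[x_1,\infty)$ elsewhere. This gives, for all $x\in\mathbb R$ and $L\ge1$,
$$
\int_{x-L}^{x+L}Q\le C\int_{x-L-1}^{x+L+1}|p(y)|_T^2\,dy+CL.\tag{2.7}
$$

### 2.2. Weyl functions

Let $\sigma=1+4(2R+1)^2$. For a real function $p\in L^2(\mathbb R)$ with $\|p\|\le2R$, and $\kappa\in\mathbb C$ with $|\operatorname{Re}\kappa|>\sigma-1$, consider the Riccati equation
$$
-w_x+2\kappa w+w^2=p.\tag{2.8}
$$
The operator $(2\kappa-\partial_x)^{-1}$ maps $L^2$ into $L^2\cap L^\infty$ with norm at most $\frac12|\operatorname{Re}\kappa|^{-1/2}$. The contraction principle therefore gives a unique solution $w=w_\kappa\in H^1(\mathbb R)$ with
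$$
\|w\|\le1,\qquad\|w\|_{L^\infty}\le1.
$$
It is holomorphic in $\kappa$, smooth with respect to $p$, and real for real $\kappa$. The functions $-(\kappa+w_\kappa(x))$ are the right and left Weyl functions of $-\partial_x^2+p$ at the energy $-\kappa^2$.

Let $\mathcal L=2\kappa+2w-\partial_x$. Then $(\mathcal L-w)w=p$ and $\mathcal Lw_x=p_x$. The inverses of $\mathcal L$ and $\mathcal L-w$ have kernels bounded by $e^{-|\operatorname{Re}\kappa||x-y|}$. These kernels are supported in $y>x$ if $\operatorname{Re}\kappa>0$, and in $y<x$ if $\operatorname{Re}\kappa<0$. Hence
$$
|w_\kappa(x)|\le\int e^{-|\operatorname{Re}\kappa||x-y|}|p(y)|\,dy,\qquad\|w_\kappa\|_{L^\infty}\le C|\kappa|^{-1}\|p\|_{H^1}.\tag{2.9}
$$
The second bound follows from $(2\kappa+w)w=p+w_x$.

**Lemma 2.4.** *Let $p$ be the function in (2.5). Put $w=w_\kappa$, $\beta_\kappa=4\kappa^2+1$ and $\Phi_\kappa=\mathcal L^{-1}f$. In the sense of distributions,*
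$$
w_t=p_{xx}+2(\kappa+w)p_x+(2p-\beta_\kappa)(2\kappa w+w^2-p)+\Phi_\kappa,\tag{2.10}
$$
$$
\partial_t(w^2)+\partial_x\big((\beta_\kappa-2p)w^2-2wp_x-p^2\big)=2w\Phi_\kappa.\tag{2.11}
$$
*For $x>x_1$,*
$$
|\Phi_\kappa(x,t)|\le C|\kappa|\int e^{-|\operatorname{Re}\kappa||x-y|}\phi(y,t)\,dy.\tag{2.12}
$$
*If $\operatorname{Re}\kappa<0$, the integrals in (2.9) and (2.12) may be restricted to $y<x$.*

**Proof.** For smooth $p$, Gardner's form of the Miura identity [10] reads
$$
\mathcal L\big(w_t+w_x+w_{xxx}-6(2\kappa w+w^2)w_x\big)=p_t+p_x+p_{xxx}-6pp_x .
$$
Invert $\mathcal L$ and use (2.8) to eliminate the $x$-derivatives of $w$. This gives (2.10). Multiplying (2.10) by $2w$ and using (2.8) again gives (2.11).

In general, mollify $p$ in $(x,t)$. Locally in time, the approximations converge in $C_tL^2\cap L^2_tH^1$ and their squares converge in $L^2_{t,x}$. So the corresponding sources converge to $f$ in $L^2_tH^{-1}$. Since $\mathcal L^{-1}:H^{-1}\to L^2$ depends continuously on $w\in L^\infty$, both identities pass to the limit.

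Estimate (2.12) follows from the kernel of $\mathcal L^{-1}$, after an integration by parts in the term $\partial_xf_1$. ∎

The next lemma concerns a fixed time. It recovers a potential on an interval from its Weyl function at one endpoint.

**Lemma 2.5.** *Let $\Lambda=9(2\sigma+1)$. For every $\eta\in(0,1)$ there is $C_\eta=C(\eta,R)$ such that, for all real $p\in H^1(\mathbb R)$ with $\|p\|\le R$, all $x\in\mathbb R$ and all $L\ge1$,*
$$
\|p\|_{L^2(x,x+L)}\le\eta\|p\|_{H^1(x,x+L)}+C_\eta e^{\Lambda L}\Big(\int_{\operatorname{Re}\kappa=\sigma}|\kappa|^{-8}|w_\kappa(x)|^2\,|d\kappa|\Big)^{1/2}.
$$
*The same holds on $(x-L,x)$, with the line $\operatorname{Re}\kappa=-\sigma$.*

**Proof.** By translation and reflection it suffices to treat $(0,L)$. Let $\mathcal H$ be the Hardy space of the half-plane $\operatorname{Re}\kappa>\sigma$. By the Paley–Wiener theorem, its elements are the functions $U(\kappa)=\int_0^\infty e^{-2\kappa\alpha}A(\alpha)\,d\alpha$ with
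$$
\|U\|_{\mathcal H}^2:=\int_0^\infty e^{-4\sigma\alpha}|A|^2d\alpha=\frac1\pi\int_{\operatorname{Re}\kappa=\sigma}|U|^2|d\kappa|<\infty .
$$
Set $[U]=\|e^{-2\sigma\alpha}A\|_{L^2(0,L)}$. This is the distance from $U$ to $e^{-2\kappa L}\mathcal H$. Therefore $[mU]\le\sup|m|\,[U]$ for every bounded holomorphic function $m$. By (2.9), the function $w(y):\kappa\mapsto w_\kappa(y)$ is bounded in $\mathcal H$, uniformly in $y$.

*Step 1.* Put $U(y)=e^{-2\kappa y}w(y)$. By (2.8), for $0\le y\le L$,
$$
U(y)+\int_0^ye^{-2\kappa\alpha}p(\alpha)\,d\alpha=w(0)+\int_0^yw(\alpha)U(\alpha)\,d\alpha .
$$
Let $Z(y)$ be the seminorm $[\,\cdot\,]$ of either side. The two terms on the left are transforms of functions supported in $[y,\infty)$ and $[0,y]$ respectively. Hence
$$
Z(y)^2=[U(y)]^2+\|e^{-2\sigma\alpha}p\|^2_{L^2(0,y)} .
$$
Since $|w|\le1$, the right-hand side gives $Z(y)\le[w(0)]+\int_0^yZ$. Gronwall's lemma yields
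$$
\|p\|_{L^2(0,L)}\le e^{(2\sigma+1)L}[w(0)].\tag{2.13}
$$

*Step 2.* By reflection at both endpoints and a cut-off, extend $p|_{(0,L)}$ to a function $\tilde p$ with $\|\tilde p\|\le2R$ and $\|\tilde p\|_{H^1}\le C\|p\|_{H^1(0,L)}$. Let $\tilde w$ be the corresponding solution of (2.8). On $(0,L)$ we have $(w-\tilde w)_x=(2\kappa+w+\tilde w)(w-\tilde w)$. Thus
$$
(w-\tilde w)(0)=e^{-2\kappa L}\,e^{-\int_0^L(w+\tilde w)}\,(w-\tilde w)(L)\in e^{-2\kappa L}\mathcal H .
$$
For $k\ge1$ let $m=(1+\kappa/k)^{-4}$. Then $|m|\le k^4|\kappa|^{-4}$ and $|1-m|\le4|\kappa|/|k+\kappa|$. Using (2.9) for $\tilde w$, we get
$$
[w(0)]\le\|mw(0)\|_{\mathcal H}+\|(1-m)\tilde w(0)\|_{\mathcal H}\le k^4\|\kappa^{-4}w(0)\|_{\mathcal H}+Ck^{-1/2}\|p\|_{H^1(0,L)} .
$$
Insert this in (2.13) and take $k=(C\eta^{-1}e^{(2\sigma+1)L})^2$. ∎

### 2.3. A sideways estimate

We return to the function $p$ of (2.5). Fix $\mu=3\Lambda$ and the real solution $v=w_{-\mu}$ of (2.8). Define
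$$
W(x)=|v(x)|_T^2,\qquad N(x)=1+\int_{\mathbb R}e^{-\mu|x-y|}Q(y)\,dy .
$$
The function $N$ is finite. By its definition and (2.9),
$$
N(x)\le e^{\mu|x-y|}N(y),\qquad W(x)\le\int_{-\infty}^xe^{-\mu(x-y)}Q(y)\,dy\le N(x).\tag{2.14}
$$

**Theorem 2.6.** *For almost every $x>x_1$,*
$$
N(x)\le C\,D(x),\qquad\text{where }D=1+G+H+W.
$$

**Proof.** We first bound the Weyl functions at $x$.

CLAIM 1. *For almost every $x>x_1$ and all $\kappa$ with $|\operatorname{Re}\kappa|=\sigma$, we have $|w_\kappa(x)|_T\le C|\kappa|^3D(x)^{1/2}$.*

Let $\kappa=s+i\xi$ with $\big||s|-\sigma\big|<1$, and put $\varphi=w_\kappa-v$. Subtract the equations (2.10) for $w_\kappa$ and for $v$. The terms $p_{xx}-2p^2$ cancel, and we obtain
$$
\varphi_t=-\beta_\kappa(2\kappa\varphi+\varphi^2)+r,\qquad|r|\le C|\kappa|^3\big(|p|+|p_x|+|v|\big)+|\Phi_\kappa|+|\Phi_{-\mu}| .
$$
For almost every $x>x_1$ this is an ordinary differential equation in $t$. By (2.6) and (2.12), $|r(x)|_T\le C|\kappa|^3D(x)^{1/2}$.

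Since $|\varphi|\le2\le|\kappa|$, we may set $\zeta=\varphi/(2\kappa+\varphi)$. It satisfies $|\zeta|\le2/|\kappa|$ and
$$
\zeta_t=-2\kappa\beta_\kappa\,\zeta+\frac{2\kappa\,r}{(2\kappa+\varphi)^2}.
$$
Let $\omega=\operatorname{Re}(2\kappa\beta_\kappa)=2s(4s^2+1-12\xi^2)$. Integrate forward from $t=0$ if $\omega>0$, and backward from $t=T$ if $\omega<0$. In both cases
$$
|\zeta|_T\le2|\kappa|^{-1}\big(|\omega|^{-1/2}+|\omega|^{-1}|r|_T\big).
$$
Since $|\varphi|\le3|\kappa||\zeta|$, it follows that
$$
|w_\kappa(x)|_T\le C|\kappa|^3D(x)^{1/2}\big(1+|\omega|^{-1}\big).\tag{2.15}
$$
By density and continuity in $\kappa$, the exceptional set of points $x$ may be taken independent of $\kappa$.

It remains to remove the singularity at $\omega=0$. The map $\kappa\mapsto w_\kappa(x,\cdot)\in L^2(0,T)$ is holomorphic, so $|w_\kappa(x)|_T^{1/2}$ is subharmonic. Moreover $|\omega|\ge\big||\xi|-\xi_s\big|$, where $\xi_s^2=(4s^2+1)/12$. Hence $|\omega|^{-1/2}$ has uniformly bounded integrals over the discs of radius $1/2$ centered on the lines $|\operatorname{Re}\kappa|=\sigma$. Take square roots in (2.15) and apply the mean value inequality on these discs. Claim 1 follows.

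Now let $Y_L=\int_{x-L}^{x+L}Q$. Apply Lemma 2.5 on both sides of $x$ for almost every $t$, square, and integrate in time. Since $|\kappa|^{-8}|\kappa|^6$ is integrable on the two lines, Claim 1 gives
$$
\int_{x-L}^{x+L}|p(y)|_T^2\,dy\le2\eta^2Y_L+C_\eta e^{2\Lambda L}D(x).
$$
Together with (2.7), this yields
$$
Y_L\le C\eta^2Y_{L+1}+C_\eta e^{2\Lambda L}D(x).
$$
Fix $\eta$ with $C\eta^2e^{2\Lambda}\le1/2$. The quantity $\sup_{L\ge1}e^{-2\Lambda L}Y_L$ is finite because $Q\in L^1(\mathbb R)$. It is therefore at most $CD(x)$. Since $\mu>2\Lambda$, the theorem follows. ∎

**Corollary 2.7.** *There is a point $x_2\in(x_1,x_*)$ with $D(x_2)\le C$ and $N(x_2)\le C$; it can be chosen outside any given null set. In particular, for every $X>x_1$,*
$$
\int_0^\infty\!\!\int_{x_1}^X(q^2+q_x^2)\,dx\,dt\le Ce^{\mu X}.\tag{2.16}
$$

**Proof.** Since $p=0$ to the left of $I$, Lemma 2.3 and (2.14) give $W\le C$ on $I$. Hence $\int_{x_1}^{x_*}D\le C$, and Theorem 2.6 applies at a point where $D\le C$. The constants do not depend on $T$, which gives (2.16). ∎

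## 3. Asymptotic behavior

### 3.1. Confinement of the energy

We first show that a positive flux prevents $G$ from being small.

**Lemma 3.1.** *Let $z\ge x_*+2$ and $0<\varepsilon\le2R^2$. Assume that $F\ge-\varepsilon$ on $(z-2,z+2)$, and put $\gamma=G(z)+\varepsilon$. Then there is $\ell\in(0,1]$ such that $G\le C\gamma$ on $[z-\ell,z]$ and*
$$
\frac1\ell\int_{z-\ell}^z(3H+F)\,dx\le C\sqrt{\gamma N(z)} .
$$

**Proof.** Write $N=N(z)\ge1$, and let $P(x)=\int_0^Tq^6dt$. Hölder's inequality gives $|K|\le G^{3/4}P^{1/4}$. On $(z-2,z+2)$, Sobolev's inequality gives $G\le CN$. On the same interval $\int q^6dx\le CR^4\|q\|_{H^1}^2$, so that $\int_{z-2}^{z+2}P\le CN$.

Let $g=(G+\varepsilon)^{1/4}$. From $(G')^2\le4GH$ we get $12g^2(g')^2\le3H$. By (2.3),
$$
4g^3g''=G''-12g^2(g')^2\ge F-G+4K\ge-g^4-4g^3P^{1/4}.
$$
Thus $g''\ge-g/4-P^{1/4}$, and
$$
g'(y')\ge g'(y)-CN^{1/4}\qquad\text{for }z-2<y<y'<z+2 .
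$$
Integrate this inequality either over $y'\in(z+1,z+2)$ or over $y\in(z-2,z-1)$. Since $0\le g\le CN^{1/4}$, we find
$$
|g'|\le CN^{1/4}\qquad\text{on }[z-1,z+1].
$$

Take $\ell=\min\{1,(\gamma/N)^{1/4}\}$. This is comparable to $(\gamma/N)^{1/4}$, because $\gamma\le CN$. On $[z-\ell,z]$ we have $g\le C\gamma^{1/4}$, and hence $|G'|=4g^3|g'|\le C\gamma^{3/4}N^{1/4}$. The integrals of $G$ and $|K|$ over this interval obey the same bound. Integrating $3H+F=G''+G-4K$, we conclude that
$$
\int_{z-\ell}^z(3H+F)\le C\gamma^{3/4}N^{1/4}\le C\ell\sqrt{\gamma N}.\qquad∎
$$

Next we use the conservation law (2.11) to control the growth of $N$.

**Lemma 3.2.** *For all $z\ge x_*+2$, we have $N(z)\le C\big(G(z)+\Gamma(z)\big)$.*

**Proof.** Consider the flux of $v^2$,
$$
J(x)=\int_0^T\big((\beta_{-\mu}-2p)v^2-2vp_x-p^2\big)\,dt .
$$
Since $|v|\le1$ and $\beta_{-\mu}\ge3$, we have for almost every $x>x_1$
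$$
|J|\le CD,\qquad W\le J+2G+H.\tag{3.1}
$$
By (2.11), $J$ has an absolutely continuous representative, and
$$
J'=v(x,0)^2-v(x,T)^2+2\int_0^Tv\,\Phi_{-\mu}\,dt .
$$
Put $M(x)=1+\max_{[x_*,x]}|J|$.

CLAIM 2. *For $x\ge x_*+2$, we have $M(x)\le C+C\int_{x_*+2}^xa\sqrt{GN}\,dz$.*

By Corollary 2.7 and (3.1), we may assume $|J(x_2)|\le C$. Also $\|v(t)\|\le1$. For $x\ge x_*$, estimates (2.12) and (2.14) give
$$
|J(x)|\le C+C\int_{x_0}^x|\phi(z)|_T\int_z^\infty e^{-\mu(y-z)}\sqrt{W(y)}\,dy\,dz\le C+C\int_{x_0}^x|\phi(z)|_T\sqrt{N(z)}\,dz .
$$
On $[x_0,x_*+2]$ we have $N\le CN(x_2)\le C$. The claim now follows from (2.6).

CLAIM 3. *For $z\ge x_*+2$, we have $N(z)\le C\big(G(z)+M(z)\big)$.*

Apply Lemma 3.1 with $\varepsilon=2R^2$, which is allowed by (2.2). On a subset of $(z-\ell,z)$ of positive measure,
$$
G\le C\gamma,\qquad H\le C\sqrt{\gamma N(z)}+C .
$$
Choose a point $y$ of this set at which Theorem 2.6 and (3.1) hold. Then
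$$
N(z)\le e^\mu N(y)\le CD(y)\le C\big(\gamma+\sqrt{\gamma N(z)}+M(z)\big).
$$
Since $\gamma=G(z)+2R^2$, Young's inequality proves the claim.

The function $M$ is nondecreasing. The two claims, the Cauchy–Schwarz inequality and (2.2) give
$$
M(x)\le C+C\int_0^xaG+C\sqrt{M(x)}\Big(\int_0^xa\Big)^{1/2}\Big(\int_0^xaG\Big)^{1/2}\le C+C\sqrt{M(x)\Gamma(x)} .
$$
Hence $M\le C\Gamma$, and Claim 3 completes the proof. ∎

**Theorem 3.3.** *For all $T>0$ and $0\le X_0\le X$,*
$$
\int_X^\infty q(x,T)^2dx\le\int_{X_0}^\infty q(x,0)^2dx+C\Big(1+\log\frac{\Gamma(X)}{\Gamma(X_0)}\Big)^{-1/2}.
$$

**Proof.** Let $m=\int_X^\infty q(x,T)^2dx-\int_{X_0}^\infty q(x,0)^2dx$. We may assume $m>0$; note that $m\le R^2$. By the definition of $F$, we have $F\ge m$ on $[X_0,X]$.

Let $\max(X_0,x_*)+2<z<X-2$. Letting $\varepsilon\to0$ in Lemma 3.1 and then using Lemma 3.2, we get
$$
m^2\le CG(z)N(z)\le CG(z)\big(G(z)+\Gamma(z)\big).
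$$
If $G(z)\le1$, this gives
$$
G(z)\ge\frac{c\,m^2}{\Gamma(z)} .
$$
If $G(z)>1$, the same bound holds because $m\le R^2$ and $\Gamma\ge1$.

Multiply by $a(z)$, integrate, and use (2.2). The points of $(X_0,X)$ that we have left out form a set of measure at most $x_*+4$, on which $a/\Gamma$ is bounded. Therefore
$$
m^2\Big(1+\int_{X_0}^X\frac a\Gamma\,dz\Big)\le C .
$$
The last integral equals $\log(\Gamma(X)/\Gamma(X_0))$. ∎

### 3.2. Decay for a non-integrable damping

We use the following result on a bounded interval.

**Theorem 3.4** (Pazoto [12]). *Let $L>0$, and let $\tilde a\in L^\infty(0,L)$ be nonnegative and bounded below by a positive constant on a nonempty open set. Then every mild solution with $L^2$ data of*
$$
u_t+u_x+u_{xxx}+uu_x+\tilde au=0,\qquad u(0,t)=u(L,t)=u_x(L,t)=0,
$$
*tends to zero exponentially in $L^2(0,L)$.*

**Proof of Theorem 1.1 (i).** Suppose that the statement fails for some $R,X_0,\varepsilon$. Then there are regular solutions $u_n$ with $\|u_n(0)\|\le R$ and times $t_n\to\infty$ such that
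$$
\|u_n(t)\|^2>\int_{X_0}^\infty u_n(x,0)^2dx+\varepsilon
$$
for $t=t_n$. By (1.2), this holds for all $t\le t_n$. Since $\Gamma(X)\to\infty$, Theorem 3.3 provides $X>x_1$, independent of $n$, such that
$$
\int_0^Xu_n(x,t)^2dx\ge\varepsilon/2\qquad\text{for }0\le t\le t_n.\tag{3.2}
$$

By (1.2) and (2.16), the integrals $\int_0^\infty\!\int_0^\infty(a+\mathbf 1_{(x_1,X)})u_n^2\,dx\,dt$ are bounded. Hence $[0,t_n]$ contains an interval of length $\sqrt{t_n}$ whose contribution to this integral tends to zero. Translate time so that this interval starts at $0$.

For each fixed $T$, we have $\int G\,dx\le CT$. So (2.4) bounds the translated solutions in $L^2(0,T;H^1(0,X))$. By the equation and Aubin's lemma, a subsequence converges in $L^2((0,X)\times(0,T))$ for every $T$. The limit $u_\infty$ has the following properties:

- it belongs to $L^\infty(\mathbb R^+;L^2(0,X))\cap L^2_{\rm loc}([0,\infty);H^1_0(0,X))$;
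- it satisfies $au_\infty=0$ and vanishes for $x_1<x<X$;
- it solves the undamped KdV equation on $(0,X)\times\mathbb R^+$.

Its nonlinear term lies in $L^1_{\rm loc}([0,\infty);L^2(0,X))$. It is therefore a mild solution, in the sense of [15], of the problem in Theorem 3.4 with $L=X$ and $\tilde a=\mathbf 1_{(x_1,X)}$. So it tends to zero. But (3.2) gives $\|u_\infty(t)\|^2_{L^2(0,X)}\ge\varepsilon/2$ for almost every $t$, a contradiction. ∎

### 3.3. Persistence for an integrable damping

Assume now that $a\in L^1(\mathbb R^+)$; the case $a\equiv0$ is allowed. We follow a soliton through its eigenvalue, after adding a decreasing potential that compensates for the damping. For $n>0$, set
$$
h(x)=n\int_0^\infty e^{-|x-y|/20}a(y)\,dy,\qquad V(x)=\int_x^\infty h(y)\,dy .
$$
Then $|h'|\le h/20$, $V\ge0$, and $V\to0$ at infinity. For a regular solution $q$ of (2.1), let $\lambda(t)$ be the bottom of the spectrum of $-\partial_x^2+q(t)+V$ on $\mathbb R^+$ with the Dirichlet condition.

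**Lemma 3.5.** *If $\|q(0)\|\le1/100$ and $\lambda(0)+1/n<0$, then $\lambda(t)\le\lambda(0)+1/n$ for all $t\ge0$.*

**Proof.** As long as $\lambda<0$, it is a simple isolated eigenvalue. Let $\psi$ be a real normalized eigenfunction and $\rho=\psi^2$. The eigenvalue is a smooth function of $q\in L^2$, and its gradient $\rho\in H^2_0(\mathbb R^+)$ depends continuously on $q$. Since $q_t\in L^2_tH^{-2}$, mollification in time shows that $\lambda$ is absolutely continuous, with
$$
\dot\lambda=\langle q_t,\rho\rangle=\int\big(q\rho'+q\rho'''-3q^2\rho'-aq\rho\big)\,dx .
$$
Here we used that $q(t)\in H^1_0$ for almost every $t$. The eigenvalue equation gives
$$
\rho'''=4(q+V-\lambda)\rho'+2(q+V)'\rho,\qquad(q+V)\rho'=\big((\psi')^2+\lambda\rho\big)' .
$$
The first identity yields
$$
\dot\lambda=\int\big((1-4\lambda+4V)q\rho'+2V'q\rho-aq\rho\big)\,dx .
$$
The second, with an integration by parts, then yields
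$$
\dot\lambda=-\big(1-4\lambda+4V(0)\big)\psi'(0)^2-\int h\big((1-8\lambda+8V+2q)\rho-4(\psi')^2\big)-\int aq\rho .
$$
Put $A=\int h\rho$ and $B=\int h(\psi')^2$. Since $\lambda<0\le V$,
$$
\dot\lambda\le-A+4B+2\int h|q|\rho+\int a|q|\rho.\tag{3.3}
$$

We have $\|h\rho\|_{L^\infty}\le\int|(h\rho)'|\le\frac{21}{20}A+B$. Hence
$$
\int h|q|\rho\le\|q\|\,\|h\rho\|\le\frac{A+B}{50}.
$$
Multiplying the eigenvalue equation by $h\psi$ gives $B\le\int h|q|\rho+(A+B)/40$, so that $B\le A/20$. Consequently
$$
4B+2\int h|q|\rho\le A/2.\tag{3.4}
$$

For the last term in (3.3), note that
$$
\rho(y)\le\int\big|\partial_x\big(e^{-|x-y|/20}\rho\big)\big|\,dx\le\int e^{-|x-y|/20}\Big(\frac{21}{20}\rho+(\psi')^2\Big)dx .
$$
This gives $n\int a\rho\le\frac{21}{20}A+B\le2A$. Moreover, $\|\psi\|_{L^\infty}^4\le4\|\psi'\|^2\le4\|q\|\,\|\psi\|_{L^\infty}$, so $\rho\le1$. Therefore
$$
\int a|q|\rho\le\frac n4\int a\rho+\frac1n\int aq^2\rho\le\frac A2+\frac1n\int aq^2 .
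$$
With (3.3) and (3.4), we obtain $\dot\lambda\le\frac1n\int aq^2dx$. By (1.2), $\int_0^\infty\!\int aq^2\,dx\,dt\le1$. A continuity argument ends the proof. ∎

**Proof of Theorem 1.1 (ii).** We may assume $\varepsilon<1$. For real $\varphi\in L^2(\mathbb R)$, let $\lambda_*(\varphi)\le0$ be the bottom of the spectrum of $-\partial_x^2+\varphi$ on the line. It depends continuously on $\varphi\in L^2$. Keller's inequality [7] states that
$$
\frac{16}3|\lambda_*(\varphi)|^{3/2}\le\|\varphi\|^2,
$$
with equality for the solitons $\varphi=-2k^2\operatorname{sech}^2(kx)$.

Approximating a soliton with $k$ small, we find $\varphi\in C_c^\infty(\mathbb R)$ and then $n>0$ such that
$$
0<\|\varphi\|\le\frac\varepsilon{100},\qquad\lambda_0:=\lambda_*(\varphi)+\frac2n<0,\qquad\frac{16}3|\lambda_0|^{3/2}\ge(1-\varepsilon)\|\varphi\|^2 .
$$
Take $q(0)=\varphi(\cdot-y)$. Since $V\to0$ at infinity, a compactly supported trial function shows that $\lambda(0)\le\lambda_*(\varphi)+1/n$ for $y$ large. By Lemma 3.5, $\lambda(t)\le\lambda_0$ for all $t\ge0$.

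Extend $q(t)$ by zero to the line. Since $V\ge0$, we have $\lambda_*(q(t))\le\lambda(t)\le\lambda_0$. Keller's inequality now gives
$$
\|q(t)\|^2\ge\frac{16}3|\lambda_0|^{3/2}\ge(1-\varepsilon)\|q(0)\|^2\qquad\text{for all }t\ge0 .
$$
The solution $u=-6q$ has the required properties. ∎
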